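\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\T{\mathbb T}
\newcommand\un{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\vt{\vartheta}
\newcommand\cov{\operatorname{Cov}}
\newcommand\con[1]{\leftrightarrow_{#1}}
\newcommand\cC{\mathcal C}
\newcommand\bC{\overline{\mathcal C}}

\begin{document}
\title{A non-Markovian Gaussian limit for the giant cluster\\ of near-critical planar percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We follow the largest cluster of site percolation on a large triangular torus as the parameter increases, anywhere between the critical window and the supercritical phase. Its rescaled fluctuations converge to a self-similar Gaussian process whose correlations decay with exponent $1/3$. Unlike the limit for the Erd\H{o}s--R\'enyi graph, this process is not Markov.
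\end{abstract}

\section{Introduction}

Site percolation on the triangular lattice $\T$ is the best understood model of a phase transition outside mean field. Each site is open with probability $p$, and the probability $\theta(p)$ that the origin lies in an infinite open cluster is positive exactly when $p>1/2$. Kesten \cite{Kes} showed that at $p=1/2+\eps$ the model looks critical up to a correlation length $\ell(\eps)$, and supercritical beyond it. Conformal invariance \cite{Smi,LSW,SW} gives $\ell(\eps)=\eps^{-4/3+o(1)}$ and $\theta(1/2+\eps)=\eps^{5/36+o(1)}$. In a planar system of side $n$, Borgs, Chayes, Kesten and Spencer \cite{BCKS} located the birth of the giant cluster. When $n/\ell\to\infty$, the largest cluster contains a proportion $(1+o(1))\theta(p)$ of the sites. In the critical window, where $n$ is of order $\ell$, its order is not concentrated.

For a \emph{fixed} supercritical parameter, Gaussian fluctuations are classical: see Newman \cite{New} and Cox and Grimmett \cite{CG} for the infinite cluster, and Penrose \cite{Pen} for the largest cluster in a box. For the Erd\H{o}s--R\'enyi graph they go back to Stepanov \cite{Ste}, and Pittel and Wormald \cite{PW} extended them down to the critical window.

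All parameters can be realized on one probability space, which turns the order of the giant into a stochastic process. Answering a question of Janson \cite{Jan}, Enriquez, Faraud and Lemaire \cite{EFL} proved that for the Erd\H{o}s--R\'enyi graph its fluctuations converge to $B(v(t))/u(t)$, with $B$ a Brownian motion and $u,v$ explicit. Corujo, Lemaire and Limic \cite{CLL} gave another proof and treated the barely supercritical regime. There the fluctuation divided by the mean converges, after rescaling, to $B(t)/t^2$. Inhomogeneous random graphs were studied in \cite{Cla,BBS,MS}. All these models are of mean-field type. We determine what happens near the critical point in the plane.

Let $(U_x)$ be independent uniform labels on the sites, and call $x$ \emph{$p$-open} if $U_x\le p$ and \emph{$p$-closed} otherwise. Let $L_n(p)$ be the largest order of a $p$-open cluster on the torus $\T/n\T$, which has $n^2$ sites. We write $|\cdot|$ for the sup norm, $B_r(x)$ for the corresponding ball, and $B_r=B_r(0)$. Let $\pi_1(r)$ and $\pi_4(r)$ be the probabilities at $p=1/2$ that the origin is joined to $\partial B_r$ by one open arm, respectively by four alternating arms; both are set to $1$ for $r<2$. Define
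\[
\ell(\eps)=\min\{r\in\mathbb N:\ r^2\pi_4(r)\ge1/\eps\},\qquad p_t=\tfrac12+t\eps .
\]
Given a sequence $\eps=\eps_n>0$, we study
\[
Z_n(t)=\frac{L_n(p_t)-n^2\theta(p_t)}{n\,\ell(\eps)\,\theta(p_t)} .
\]

\begin{thm}\label{main}
There is a continuous centred Gaussian process $Z$ on $(0,\infty)$ with the following property. If $\eps_n\to0$ and $n/\ell(\eps_n)\to\infty$, then for all $0<t_0<t_1$ the process $Z_n$ converges weakly to $Z$ in the Skorohod topology on $[t_0,t_1]$. Moreover:
\begin{enumerate}
\item[(i)] for every $a>0$, the processes $Z(a\,\cdot)$ and $a^{-4/3}Z$ have the same law;
\item[(ii)] there are absolute constants $c,C>0$ such that, for all $0<s\le t$,
\[
c\,s^{-1}t^{-5/3}\le\cov(Z(s),Z(t))\le C\,s^{-1}t^{-5/3};
\]
\item[(iii)] $Z$ is not a Markov process on any interval. In particular it is not of the form $B(v(t))/u(t)$ with $v$ increasing.
\end{enumerate}
\end{thm}

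The theorem covers every sequence that tends to $1/2$ from above the critical window. We have not found even the convergence of a single marginal in this regime in the literature. The fluctuations have order $n\eps^{-43/36+o(1)}$. The correlation of $Z(s)$ and $Z(t)$ has order $(s/t)^{1/3}$, against $(s/t)^{1/2}$ in mean field. By (ii), the covariance is within constant factors of that of the Markov process $t^{-1}B(t^{-2/3})$, so (iii) cannot be read from the exponents. We do not obtain a closed formula for the covariance.

Section \ref{heur} explains the exponents and the loss of the Markov property. Section \ref{rep} gives an exact representation of the covariance and finds its limit. Sections \ref{fdd} and \ref{tight} prove finite-dimensional convergence and tightness. Section \ref{markov} proves (iii), by continuing the covariance analytically to parameters for which it is no longer a covariance. Two technical proofs are placed in the appendices.

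\section{Heuristic}\label{heur}

Let $p\le q$. If the $q$-cluster of the origin is finite, its boundary is closed at level $p$ as well. Seen from outside, it is a hole punched in an independent $p$-percolation. The covariance per site of the giants at levels $p$ and $q$ is therefore the mean number of sites which such a hole removes from the $p$-giant.

In the Erd\H{o}s--R\'enyi graph, the vertices of the hole act separately. Write $\rho(t)$ for the density of the giant at mean degree $t$, and $\lambda(t)=t(1-\rho(t))$. Deleting one vertex at time $s$ removes on average $\rho(s)/(1-\lambda(s))$ vertices from the giant. The hole at time $t$ has mean size $(1-\rho(t))/(1-\lambda(t))$. The product of these two numbers is the covariance found in \cite{EFL}, and this product form is the Markov property.

In the plane, let $\ell_p$ and $\ell_q$ be the two correlation lengths. The relevant holes have diameter of order $\ell_q$ and occur with probability of order $\theta(q)$. Such a hole is pivotal at scale $\ell_p$ with probability about $(\ell_q/\ell_p)^{5/4}$, and it then cuts off about $\theta(p)\ell_p^2$ sites. With $p=p_s$ and $q=p_t$, the normalized covariance is about
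\[
s^{-8/3}(s/t)^{5/3}=s^{-1}t^{-5/3}.
\]

The number of sites removed by an independent hole still makes sense when $s>t$. For $s\gg t$ the hole removes only the sites that it covers, so the normalized quantity stops decreasing in $s$. It thus behaves like $1/s$ near $0$ and like a constant near $\infty$. A self-similar Markov process would make it a pure power for $s\le t$. If it is analytic in $s$, this is impossible.

\section{A representation of the covariance}\label{rep}

We work on $\T$, and write $A\con p\infty$ if some site of $A$ lies in an infinite $p$-open cluster. The symbols $\lesssim$ and $\asymp$ denote inequalities up to constants. Put $\ell_p=\ell(p-1/2)$, $\ell=\ell(\eps)$ and $\vt=\pi_1(\ell)$. A \emph{window} is a set $\{p_t:t\in[t_0,t_1]\}$. Estimates written with $\ell$ and $\vt$ concern parameters in a window and small $\eps$, and their constants may depend on $t_0,t_1$.

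\subsection{Known estimates}

We use the following facts, for $1/2<p\le3/4$. The first three are collected in \cite[Section 2]{BKN}.

\medskip\noindent(P1) The functions $\pi_1$ and $\pi_4$ are regularly varying, with indices $-5/48$ and $-5/4$ \cite{LSW,SW,GPS13}. Hence $\ell$ is regularly varying with index $-4/3$, $\eps\ell^2\pi_4(\ell)\to1$, and for $1\le r\le R$,
\begin{equation}\label{potter}
\Big(\frac rR\Big)^{1/9}\lesssim\frac{\pi_1(R)}{\pi_1(r)}\le1,\qquad
\Big(\frac rR\Big)^{4/3}\lesssim\frac{\pi_4(R)}{\pi_4(r)}\lesssim\Big(\frac rR\Big)^{6/5}.
\end{equation}

\noindent(P2) At scales $r\le R\lesssim\ell_p$, the Russo--Seymour--Welsh (RSW) bounds hold for both colours. The probability that $j\in\{1,4\}$ arms cross $B_R\setminus B_r$ is $\asymp\pi_j(R)/\pi_j(r)$, and arms can be separated and extended at constant cost \cite{Kes,Nol}. The upper bound persists if the open arms and the closed arms are read at two different levels of a window \cite[Lemma 6.3]{DSV}. Also $\theta(p)\asymp\pi_1(\ell_p)$ and $\P(B_r\con p\infty)\asymp\pi_1(\ell_p)/\pi_1(r)$. In a window, $|\theta(p_t)-\theta(p_s)|\lesssim|t-s|\vt$ \cite[Section 2.3]{BKN}.

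\medskip\noindent(P3) The probability that a $p$-closed path of diameter at least $r$ meets $B_r$ is at most $Ce^{-cr/\ell_p}$ \cite{Kes,Nol}. Summing over dyadic scales, the same bound holds for the existence of a $p$-closed circuit of diameter at least $r$ around a site of $B_r$.

\medskip\noindent(P4) Fix $s,t,\delta,\delta'>0$, and let $\eps\to0$ and $x/\ell\to z\in\mathbb R^2$. Then the indicators of $\{B_{\delta\ell}\con{p_t}\infty\}$ and $\{B_{\delta'\ell}(x)\con{p_s}\infty\}$ converge jointly in law.

By (P3), infinity may be replaced here by distance $R\ell$ with $R$ large. The statement is then the convergence of the near-critical ensemble, due to Garban, Pete and Schramm \cite{GPS18}, applied to two one-arm events. Arm events are continuity events for that convergence by \cite[Section 2.4]{GPS13}, whose a priori arm bounds hold throughout a window by near-critical stability.

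\subsection{The mass cut off by a hole}

For a finite set $S$, let $J_p(S,x)$ be the probability that $x\con p\infty$ and that every infinite $p$-open path from $x$ meets $S$. Put $I_p(S)=\sum_xJ_p(S,x)$. Let $\cC_q$ be the $q$-open cluster of the origin. Let $\bC_q$ be its union with its outer boundary, with $\bC_q=\{0\}$ if the origin is closed. For \emph{all} $p,q>1/2$, define
\[
K(p,q)=\E\big[I_p(\bC_q);\ \cC_q\text{ finite}\big].
\]

\begin{lem}\label{formula}
If $p\le q$, then for every site $x$,
\[
\cov\big(\un_{0\con q\infty},\un_{x\con p\infty}\big)=\E\big[J_p(\bC_q,x);\ \cC_q\text{ finite}\big].
\]
In particular $K(p,q)$ is the sum of these covariances.
\end{lem}

\begin{proof}
The covariance equals $\sum_A\P(\cC_q=A)\big(\theta(p)-\P(x\con p\infty\mid\cC_q=A)\big)$, summed over finite $A$. Given $\cC_q=A$, the boundary of $A$ is $p$-closed, so no infinite $p$-open path meets $\bC_q$. The labels outside $\bC_q$ are still independent and uniform. The conditional probability is therefore $\theta(p)-J_p(\bC_q,x)$.
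\end{proof}

\begin{lem}\label{cut}
For $r\ge1$ and $|x|\ge8r$,
\begin{equation}\label{J}
J_p(B_r,x)\lesssim\theta(p)\,\frac{\pi_4(|x|\wedge\ell_p)}{\pi_4(r\wedge\ell_p)}\,e^{-c|x|/\ell_p}.
\end{equation}
For all $r\ge1$ we have $I_p(B_r)\gtrsim\theta(p)r^2$ and
\begin{equation}\label{I}
I_p(B_r)\lesssim\theta(p)\Big(r^2+\ell_p^2\,\frac{\pi_4(\ell_p)}{\pi_4(r\wedge\ell_p)}\Big).
\end{equation}
If $r\le\ell_p$ and $r$ exceeds a large constant, then $I_p(B_r)\gtrsim\theta(p)\ell_p^2\pi_4(\ell_p)/\pi_4(r)$.
\end{lem}

\begin{proof}
Let $d=|x|$. On the event defining $J_p(B_r,x)$, remove $B_r$. The cluster of $x$ becomes finite, and both it and an infinite cluster touch $B_r$. So four alternating arms cross $B_{d/2}\setminus B_{r+1}$.

If $d\le\ell_p$, we also use the open arms from $x$ to $\partial B_{d/4}(x)$ and from $B_{2d}$ to infinity. The three regions are disjoint, and (P2) gives \eqref{J}. If $d>\ell_p$, we use the four arms up to distance $\ell_p/4$, a closed arm across $B_{d/2}\setminus B_{d/4}$, and the open arm from $x$ to distance $\ell_p/4$. Then (P2) and (P3) give \eqref{J}.

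Always $J_p\le\theta(p)$, with equality for $x\in B_r$. Together with \eqref{J} and \eqref{potter}, this gives the two bounds valid for all $r$.

For the last bound, let $2\ell_p\le|x|\le3\ell_p$ and consider two events:
\begin{itemize}
\item $E$: no infinite open path from $x$ avoids $B_r$;
\item $F$: open paths join $B_{r/2+2}$ to $x$ and to infinity.
\end{itemize}
Take four arms from $B_{r/2}$, separated at distance $\ell_p$. Join the two closed arms around $x$, and extend the open arms to $x$ and to infinity. By (P2), this gives $\P(E\cap F)\gtrsim\theta(p)\pi_4(\ell_p)/\pi_4(r)$.

The labels outside $B_r$ determine $E$, and $F$ is increasing. Conditionally on these labels, the Harris inequality and RSW let us add an open circuit in $B_r\setminus B_{r/2+2}$ at constant cost. With $F$, this circuit connects $x$ to infinity. So $J_p(B_r,x)\gtrsim\P(E\cap F)$, and we sum over $x$.
\end{proof}

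For dyadic $r\ge1$, let $\mathcal R_r$ be the event that $r$ is the smallest dyadic radius with $\bC_q\subset B_r$. It implies an open arm to distance $r/2-1$, and a closed circuit around $\cC_q$ if this cluster is not empty. By (P2) and (P3),
\begin{equation}\label{rad}
\P(\mathcal R_r)\lesssim\pi_1(r\wedge\ell_q)\,e^{-cr/\ell_q}.
\end{equation}

\begin{prop}\label{order}
With absolute constants, for $p$ and $q$ close enough to $1/2$,
\[
K(p,q)\asymp\theta(p)\theta(q)\,\ell_p^2\,\frac{\pi_4(\ell_p)}{\pi_4(\ell_q)}\quad\text{if }p\le q,\qquad
K(p,q)\gtrsim\theta(p)\theta(q)\,\ell_q^2\quad\text{if }p\ge q.
\]
\end{prop}

\begin{proof}
Let $p\le q$. We have $K(p,q)\le\sum_r\P(\mathcal R_r)I_p(B_r)$. By \eqref{potter}, \eqref{I} and \eqref{rad}, the term of index $r$ is at most a constant times the announced expression, multiplied by
\[
r/\ell_q\quad\text{if }r\le\ell_q,\qquad(r/\ell_q)^2e^{-cr/\ell_q}\quad\text{if }r>\ell_q.
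\]
These factors have a bounded sum over dyadic $r$.

For the lower bounds, require a $q$-open arm from $0$ to $\partial B_{2\ell_q}$, a $q$-open circuit in $B_{2\ell_q}\setminus B_{\ell_q}$, and a $q$-closed circuit in $B_{4\ell_q}\setminus B_{2\ell_q}$. This has probability $\gtrsim\theta(q)$. On this event $\cC_q$ is finite and meets every infinite path that visits $B_{\ell_q}$. Hence $I_p(\bC_q)\ge I_p(B_{\ell_q})$ for every $p$, and Lemma \ref{cut} concludes.
\end{proof}

We also need a localized form of the upper bound. Tile the plane by squares $D$ of side $\ell$, let $d(D)$ be the distance from $D$ to the origin, and put
\[
H_{r,D}(p)=\sum_{x\in D}\E\big[J_p(\bC_q,x);\ \mathcal R_r\big],\qquad\text{so that}\quad K(p,q)=\sum_{r,D}H_{r,D}(p).
\]
Use \eqref{J} when $d(D)\ge8(r\vee\ell)$, and \eqref{I} otherwise. With \eqref{rad}, for $p$ and $q$ in a window and in either order, we obtain
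\begin{equation}\label{H}
0\le H_{r,D}(p)\lesssim\ell^2\vt^2\,\frac r\ell\,e^{-c(r+d(D))/\ell}.
\end{equation}

\subsection{The limit of the covariance}

For $s,t>0$, set
\[
\kappa_\eps(s,t)=\frac{K(p_s,p_t)}{\theta(p_s)\theta(p_t)\ell^2}.
\]
To find its limit we replace points by small macroscopic boxes. The following coupling is the one used at criticality by Camia \cite{Cam}; it goes back in spirit to Kesten's construction of the incipient infinite cluster.

\begin{lem}\label{coupling}
Let $1/2<p\le u$ and $1\le r\le R$. The laws $\P(\cdot\mid y\con u\infty)$ and $\P(\cdot\mid B_r(y)\con u\infty)$ can be coupled so that the following holds with probability at least $1-C(r/R)^c$. The two families of labels have a common $p$-open circuit in $B_R(y)$ around $B_r(y)$, and they agree outside it.
\end{lem}

\begin{proof}
We reveal the two families $U',U''$ site by site, together with an unconditioned family $U$. Given the revealed labels, both conditioning events are decreasing in the remaining labels. By the Harris inequality, we can keep $U'_x,U''_x\le U_x$ at every revealed site.

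Reveal $B_r(y)$, then the $p$-closed clusters of $U$ adjacent to it inside $B_R(y)$, with their boundaries. By RSW at $p=1/2$, these clusters reach $\partial B_R(y)$ with probability at most $C(r/R)^c$. If they do not, we have found a circuit $\gamma$ that is $p$-open for all three families, and nothing outside $\gamma$ has been revealed.

Each conditioning event is now the intersection of an event about the inside of $\gamma$ with $\{\gamma\con u\infty\}$. So the labels outside $\gamma$ have the same conditional law in both families.
\end{proof}

On the good event of the lemma, a set outside $B_R(y)$ is connected to infinity at a level $p'\ge p$ in one family if and only if it is in the other.

\begin{prop}\label{limit}
For $0<s\le t$, the limit $\kappa(s,t)=\lim_{\eps\to0}\kappa_\eps(s,t)$ exists. It satisfies $\kappa(as,at)=a^{-8/3}\kappa(s,t)$, and $\kappa(s,t)\asymp s^{-1}t^{-5/3}$ with absolute constants.
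\end{prop}

\begin{proof}
Write $p=p_s$, $q=p_t$ and $h(x)=\P(x\con p\infty\mid0\con q\infty)/\theta(p)$. By Lemma \ref{formula},
\[
\kappa_\eps(s,t)=\ell^{-2}\sum_x(h(x)-1).
\]
For $0<|x|\le\ell$, consider the arms from $0$ and from $x$ to distance $|x|/3$, and the arm from $B_{2|x|}$ to infinity. They give $h(x)\lesssim\pi_1(|x|)/\vt\lesssim(\ell/|x|)^{1/9}$; also $h(0)\lesssim1/\vt$. With \eqref{H}, this shows that the sites with $|x|/\ell$ very small or very large contribute little, uniformly in $\eps$.

It remains to fix a closed square $\Delta$ not containing $0$ and to prove that $\E[M\mid0\con q\infty]$ converges, where
\[
M=\frac{\#\{x\in\ell\Delta:\ x\con p\infty\}}{\theta(p)\ell^2}.
\]
Let $3\rho$ be the distance from $0$ to $\Delta$, and let $A=B_{\delta\ell}$ with $\delta<\rho/2$. The variable $M$ is at most the normalized number of sites of $\ell\Delta$ having an open arm of length $\rho\ell$. That number is independent of the labels in $B_{\rho\ell}$, and has a bounded second moment by Lemma \ref{moment}. For $A'=\{0\}$ or $A$ we have $\P(A'\con q\partial B_{\rho\ell})\lesssim\P(A'\con q\infty)$. So $M$ has a bounded second moment under both conditionings, uniformly in $\delta$.

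Lemma \ref{coupling} and the Cauchy--Schwarz inequality now give
\begin{align*}
\E[M\mid0\con q\infty]&=\E[M\mid A\con q\infty]+O(\delta^{c})\\
&=\ell^{-2}\sum_{x\in\ell\Delta}\frac{\P(A\con q\infty\mid x\con p\infty)}{\P(A\con q\infty)}+O(\delta^c).
\end{align*}
Apply Lemma \ref{coupling} again, around $x$. The numerator equals $\P(A\con q\infty\mid B_{\delta'\ell}(x)\con p\infty)+O(\delta'^c)$. After this replacement the sum converges, by (P4) and dominated convergence. Letting $\eps\to0$, then $\delta'\to0$, then $\delta\to0$ proves that the limit exists.

Finally, $\kappa_\eps(as,at)=\kappa_{a\eps}(s,t)\,\ell(a\eps)^2/\ell(\eps)^2$, which gives the scaling relation. By (P1),
\[
\frac{\ell_p^2\pi_4(\ell_p)}{\ell^2\pi_4(\ell_q)}\longrightarrow\frac ts\,t^{-8/3},
\]
so Proposition \ref{order} gives the two-sided bound.
\end{proof}

\section{Convergence of the finite dimensional distributions}\label{fdd}

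We return to the torus. Put
\[
N=(n/\ell)^2\to\infty,\qquad R=\sqrt{n\ell}=N^{1/4}\ell,\qquad m=\ell^2\vt .
\]
Let $Y_x(t)$ be the indicator that $x$ is joined to $\partial B_R(x)$ by a $p_t$-open path, and let $X(t)=\sum_xY_x(t)$. By Lemma \ref{giant}, with probability tending to $1$ we have $L_n(p_t)=X(t)$ for all $t\in[t_0,t_1]$. So we study
\[
W_n(t)=\frac{X(t)-\E X(t)}{\sqrt N\,m},\qquad\text{where }\sqrt N\,m=n\ell\vt .
\]

\paragraph{Mean and covariance.}
Since $R=o(n)$, the variables $Y_0(t)$ and $Y_x(s)$ have the same joint law as on $\T$ if $|x|\le3R$. Otherwise they are independent.

On $\T$, the variable $Y_0(t)$ differs from $\un_{0\con{p_t}\infty}$ only if there is an open arm from $0$ and a closed circuit of diameter at least $R$ around $0$. Such a circuit contains a long closed path that avoids any two given balls of radius $\ell$. By (P2) and (P3),
\begin{equation}\label{mean}
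\E Y_0(t)=\theta(p_t)+O(\vt e^{-cR/\ell}).
\end{equation}
For the same reason, replacing both variables by the indicators of connection to infinity changes $\cov(Y_0(t),Y_x(s))$ by $O(\pi_1(|x|\wedge\ell)^2e^{-cR/\ell})$. These errors sum over $|x|\le3R$ to $O(R^2\vt^2e^{-cR/\ell})=o(\ell^2\vt^2)$. By Lemma \ref{formula} and \eqref{H}, for $s\le t$,
\begin{equation}\label{cov}
\cov(X(s),X(t))=n^2\big(K(p_s,p_t)+o(\ell^2\vt^2)\big).
\end{equation}
By \eqref{mean}, uniformly on $[t_0,t_1]$ and in probability,
\begin{equation}\label{ZW}
Z_n(t)=\frac{\vt}{\theta(p_t)}\,W_n(t)+o(1).
\end{equation}

\paragraph{Localization.}
Partition the torus into order $N$ rhombic cells $Q$ with sides between $\ell$ and $2\ell$, and put $X_Q(t)=\sum_{x\in Q}Y_x(t)$. For $j\ge1$, let $X_Q^j(t)$ be the conditional expectation of $X_Q(t)$ given the labels within distance $j\ell$ of $Q$. Let $X_Q^0(t)=\E X_Q(t)$. We claim that
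\begin{equation}\label{local}
\|X_Q(t)-X_Q^j(t)\|_8\lesssim m\,e^{-cj}.
\end{equation}
The left side vanishes if $j\ell\ge R+1$. For $j\le1$ the claim follows from Lemma \ref{moment}.

Otherwise, compare $X_Q(t)$ with the number of sites of $Q$ having an open arm of length $(j-1)\ell$. The two differ only if a closed circuit of diameter at least $(j-1)\ell$ surrounds a site of $Q$. The difference is at most the number of sites of $Q$ having an arm of length $\ell$. Lemma \ref{moment}, (P3) and the Cauchy--Schwarz inequality bound its $L^8$ norm by $Cme^{-cj}$. Since conditional expectation contracts $L^8$, this proves \eqref{local}.

Suppose that each $\xi_Q$ is centred and depends only on the labels within distance $j\ell$ of $Q$. The cells split into $O(j^2)$ classes within which the $\xi_Q$ are independent. Rosenthal's inequality gives
\begin{equation}\label{ros}
\Big\|\sum_Q\xi_Q\Big\|_4\lesssim j^2\Big(N^{1/2}\max_Q\|\xi_Q\|_2+N^{1/4}\max_Q\|\xi_Q\|_4\Big).
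\end{equation}
Apply this to $\xi_Q=X_Q^i(t)-X_Q^{i-1}(t)$ and sum over $i>j$. We find that
\[
W_n^j(t)=\frac1{\sqrt N\,m}\sum_Q\big(X_Q^j(t)-X_Q^0(t)\big)
\]
is within $Ce^{-cj}$ of $W_n(t)$ in $L^4$.

\paragraph{Conclusion.}
For fixed $j$, any linear combination of values of $W_n^j$ is $N^{-1/2}$ times a sum of order $N$ centred variables. These have bounded fourth moments and a dependency graph of bounded degree. The combination is therefore asymptotically normal along any subsequence on which its variance converges \cite{CS}. Letting $j\to\infty$, the same holds for $W_n$, also with coefficients that depend on $n$ and stay bounded.

By \eqref{cov}, \eqref{ZW} and Proposition \ref{limit}, the finite dimensional distributions of $Z_n$ converge to those of the centred Gaussian process $Z$ with covariance $\kappa(s\wedge t,s\vee t)$. Assertions (i) and (ii) follow from Proposition \ref{limit}.

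\section{Tightness}\label{tight}

We separate increments according to whether $h=t-s$ is larger or smaller than $N^{-3/4}$.

\subsection*{The case $h\ge N^{-3/4}$}

The variable $X_Q(t)-X_Q(s)$ is nonnegative. By (P2) and \eqref{mean}, its mean is $O(mh)$. For $j\ge1$ set
\[
\xi_{Q,j}=\big(X_Q^j(t)-X_Q^j(s)\big)-\big(X_Q^{j-1}(t)-X_Q^{j-1}(s)\big).
\]
Then $\|\xi_{Q,j}\|_1\lesssim mh$, and $\|\xi_{Q,j}\|_8\lesssim me^{-cj}$ by \eqref{local}. Interpolating,
\[
\|\xi_{Q,j}\|_2\lesssim m\,h^{3/7}e^{-cj},\qquad\|\xi_{Q,j}\|_4\lesssim m\,h^{1/7}e^{-cj}.
\]
Sum \eqref{ros} over $j$ and use $N^{-1/4}\le h^{1/3}$. This gives $\|W_n(t)-W_n(s)\|_4\lesssim h^{3/7}$, that is,
\begin{equation}\label{kol}
\E|W_n(t)-W_n(s)|^4\lesssim h^{12/7}.
\end{equation}

\subsection*{The case $h<N^{-3/4}$}

Take a regular grid $(s_i)$ of $[t_0,t_1]$ with mesh between $N^{-3/4}$ and $2N^{-3/4}$. By \eqref{kol} and Kolmogorov's criterion, the linear interpolations of $W_n$ on this grid are tight in $C[t_0,t_1]$. Also $\max_i|W_n(s_{i+1})-W_n(s_i)|\to0$ in probability.

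Since $X$ is nondecreasing, for $t\in[s_i,s_{i+1}]$ we have
\[
|W_n(t)-W_n(s_i)|\le|W_n(s_{i+1})-W_n(s_i)|+\frac{\E[X(s_{i+1})-X(s_i)]}{\sqrt N\,m}.
\]
The last term is $O(N^{-1/4})$. Hence $(W_n)$ is tight, with continuous limit points. The functions $t\mapsto\vt/\theta(p_t)$ are uniformly bounded and Lipschitz by (P2). By \eqref{ZW}, the same conclusion holds for $(Z_n)$. This proves the convergence in Theorem \ref{main} and the continuity of $Z$.

\section{The limit is not a Markov process}\label{markov}

Georgakopoulos and Panagiotis \cite{GP} proved that $\theta$ is analytic on the supercritical interval. We need analyticity of $K$ as well, uniformly at the near-critical scale.

\begin{prop}\label{analytic}
Every $s_0>0$ is the centre of a complex disc on which, for all small $\eps$, the functions
\[
s\mapsto\theta(p_s)/\vt\qquad\text{and}\qquad s\mapsto K(p_s,p_1)/(\ell^2\vt^2)
\]
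have holomorphic extensions, bounded uniformly in $\eps$.
\end{prop}

The proof is in Appendix \ref{appB}. We now deduce (iii).

By Montel's theorem and a diagonal argument, both functions converge to real-analytic functions on $(0,\infty)$ along some sequence $\eps\to0$. The first limit is positive by (P2). Along this sequence,
\[
f(s)=\lim\kappa_\eps(s,1)
\]
is therefore real-analytic on $(0,\infty)$. Propositions \ref{limit} and \ref{order} give
\begin{equation}\label{f}
f(s)=\kappa(s,1)\asymp1/s\quad(s\le1),\qquad f(s)\ge c>0\quad(s\ge1).
\end{equation}

Suppose that $Z$ is Markov on an interval. Being Gaussian, it satisfies
\[
\kappa(s,u)\kappa(t,t)=\kappa(s,t)\kappa(t,u)
\]
for $s<t<u$ in that interval. Since $\kappa(s,t)=t^{-8/3}f(s/t)$, this says that $f(ab)f(1)=f(a)f(b)$ for all $a,b<1$ close to $1$. Differentiating at $b=1$ shows that $af'(a)/f(a)$ is constant on an interval. By analyticity, $f(a)=f(1)a^\gamma$ on all of $(0,\infty)$, for some $\gamma$.

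The first part of \eqref{f} forces $\gamma=-1$, and the second forces $\gamma\ge0$. This contradiction completes the proof of Theorem \ref{main}.\qed

\appendix
\section{Rare events}

\begin{lem}\label{moment}
Let $\rho>0$ be fixed, let $Q$ have diameter $O(\ell)$, and let $p$ lie in a window. The number of sites of $Q$ with a $p$-open arm of length $\rho\ell$ has $L^{16}$ norm $O(\ell^2\vt)$.
\end{lem}

\begin{proof}
For $x_1,\dots,x_{16}\in Q$, let $d_i$ be the minimum of $\rho\ell$ and the distance from $x_i$ to the other points. The arms from the $x_i$ to distances $d_i/3$ use disjoint sets of sites. Their joint probability is thus $\lesssim\prod_i\pi_1(d_i)\le\sum_i\pi_1(d_i)^{16}$. Summing over the points gives at most
\[
C\ell^{30}\sum_{|x|\lesssim\ell}\pi_1(|x|\wedge\ell)^{16}\lesssim\ell^{32}\vt^{16},
\]
by \eqref{potter}, since $16/9<2$.
\end{proof}

\begin{lem}\label{giant}
With probability tending to $1$, $L_n(p_t)=X(t)$ for all $t\in[t_0,t_1]$.
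\end{lem}

\begin{proof}
By (P3), the torus contains no $p_{t_0}$-closed path of diameter $R/40$ or more, except with probability $O(N^{1/2}e^{-cN^{1/4}})$. Then every horizontal or vertical rectangle with sides $R/5$ and $R/20$ has a $p_{t_0}$-open crossing in the long direction.

These crossings form a connected net, which winds around the torus and surrounds each site $x$ inside $B_R(x)$. So for every $t\ge t_0$, the set $\{x:Y_x(t)=1\}$ is exactly the $p_t$-cluster of the net. Any other cluster lies in a ball of radius $R$.

Cover the torus by $O(n^2/R^2)$ boxes of radius $2R$, so that each ball of radius $R$ lies in one of them. In one such box, the square of the largest order of a $p_{t_1}$-cluster of the box has mean at most
\[
\sum_{x,y}\P(x\con{p_{t_1}}y)\lesssim\sum_{x,y}\pi_1(|x-y|\wedge\ell)^2\lesssim R^4\vt^2 .
\]
Hence all other clusters, at all times in $[t_0,t_1]$, have order $O(nR\vt)=o(n^2\vt)$ in probability. On the other hand $X(t)\ge X(t_0)$. By \eqref{mean} and \eqref{cov}, whose proofs do not use this lemma, $X(t_0)/(n^2\theta(p_{t_0}))\to1$ in probability.
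\end{proof}

\section{Proof of Proposition \ref{analytic}}\label{appB}

Fix $p=p_{s_0}$ and $q=p_1$, and a window containing both in its interior. We expand around $p$ and bound the coefficients by arm events in a hierarchy of disjoint annuli. Such hierarchies were used at criticality in \cite{GPS10,Kiss}.

Let $x$ be a site. We declare it open, which only removes a factor $p$ from the probabilities below. Given a finite $\bC_q$ not containing $x$, let $g$ be the indicator that $x$ is joined to infinity by a $p$-open path avoiding $\bC_q$.

A nonempty finite set $V$, disjoint from $\bC_q\cup\{x\}$, is called \emph{pivotal} if each $v\in V$ is pivotal for $g$ for some choice of the states on $V\setminus\{v\}$. The empty set is called pivotal if $g=1$. We use the same terms when there is no hole $\bC_q$.

\begin{lem}\label{count}
There is a constant $C$ such that for all $k\ge0$, all dyadic $r$ and all tiles $D$,
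\[
\sum_{x\in D}\sum_{|V|=k}\P\big(\mathcal R_r,\ x\notin\bC_q,\ V\text{ is pivotal}\big)\le C^{k+1}\eps^{-k}\,\ell^2\vt\,\pi_1(r\wedge\ell).
\]
Without the hole, for fixed $x$, we have $\sum_{|V|=k}\P(V\text{ is pivotal})\le C^{k+1}\eps^{-k}\vt$.
\end{lem}

\begin{proof}
We prove the first bound. The second follows by omitting the origin throughout.

Let $p^-=p\wedge q$ and $p^+=p\vee q$. Define a configuration $\omega$ by reading the labels at level $q$ on $\bC_q$ and at level $p$ elsewhere. Its open sites are $p^+$-open and its closed sites are $p^-$-closed, apart from $x$. The closed boundary shields $\cC_q$, so $g=1$ if and only if $x$ is joined to infinity in $\omega$. This remains true whatever the states on $V$.

If $V$ is pivotal and $v\in V$, then for a suitable choice of these states $v$ lies both on an otherwise open path from $x$ to infinity and on an otherwise closed circuit around $x$. Put $S=V\cup\{0,x\}$.

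\paragraph{Step 1: short distances.}
Let $j^*$ be the largest integer with $2^{j^*}\le\ell$. For $-1\le j\le j^*$, link two points of $S$ if their distance is at most $2^j$, and call the connected components \emph{groups of level $j$}. Groups of level $-1$ are singletons. There are at most $2|S|$ distinct groups.

For a group $G$, let $i(G)\le j(G)$ be its first and last levels. Let $\mathcal T$ be a minimal spanning forest of the graph of level $j^*$. Its edges inside $G$ connect $G$ and have length at most $2^{i(G)}$. Let $\lambda(G)$ be $2^{i(G)}$ plus their total length. Choose $y_G\in G$ and put
\[
\mathcal A(G)=B_{2^{j(G)}/4}(y_G)\setminus B_{2\lambda(G)}(y_G),
\]
which may be empty.

A nonempty $\mathcal A(G)$ encloses $G$ and leaves the rest of $S$ outside, since that rest is at distance more than $2^{j(G)}$ from $G$. For the same reason, disjoint groups have disjoint annuli. If $G\subsetneq G'$, then $\mathcal A(G)$ lies in the inner ball of $\mathcal A(G')$. So all the annuli are disjoint.

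On the event of the lemma, each annulus carries an arm event, to which we attach a function $\phi_G$:
\begin{itemize}
\item if $x\in G$, there is a $p^+$-open arm, and $\phi_G=\pi_1$;
\item if $x\notin G$ and $G$ meets $V$, there are four alternating arms, $p^+$-open and $p^-$-closed, and $\phi_G=\pi_4$;
\item if $G=\{0\}$, there is a $q$-open arm as far as radius $r/2-1$, and $\phi_G=\pi_1(\cdot\wedge r)$.
\end{itemize}
These events depend only on the labels in their annuli, so they are independent. By (P2) and \eqref{potter}, the event for $G$ has probability at most
\[
C\,\frac{\phi_G(2^{j(G)+1})}{\phi_G(2^{i(G)})}\Big(\frac{\lambda(G)}{2^{i(G)}}\Big)^2 .
\]
If the annulus is empty this bound is at least $1$, for $C$ large.

The groups containing a given edge $e$ of $\mathcal T$ have distinct first levels $i$, all with $2^i\ge|e|$. Therefore
\[
\sum_G\log\frac{\lambda(G)}{2^{i(G)}}\le\sum_{e\in\mathcal T}\ \sum_{i:\,2^i\ge|e|}\frac{|e|}{2^i}\le2|S|,
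\]
and the squared factors multiply to at most $C^{k+1}$.

The ratios telescope. A group $G$ with first level $i\ge0$ is a union of $b\ge2$ groups of last level $i-1$, joined by $b-1$ edges of length in $(2^{i-1},2^i]$. The denominator of $G$ cancels the numerator of one of these groups having the same function $\phi$. We assign the other $b-1$ numerators to the edges. Up to $C^{k+1}$, the product over all groups thus consists of:
\begin{itemize}
\item a factor $\pi_4(|e|)$ for each edge of $\mathcal T$, except that one edge carries $\pi_1(|e|\wedge r)$ instead if $\{0\}$ is not a group of level $j^*$;
\item a factor for each group of level $j^*$, namely $\vt$ for the group of $x$, $\pi_1(r\wedge\ell)$ for the group $\{0\}$ if it occurs, and $\pi_4(\ell)$ for the others.
\end{itemize}

\paragraph{Step 2: long distances.}
Join the groups of level $j^*$ that meet $V\cup\{x\}$ into a tree, by edges between points of $V\cup\{x\}$ of minimal total length $\Lambda$. We show that our event implies an event of probability at most $C^{k+1}e^{-c\Lambda/\ell}$, independent of those in Step 1. We may assume $k\ge1$.

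Tile the plane by blocks of side $A\ell$, where $A$ is a large constant. A block is \emph{free} if its distance to $S$ exceeds $2A\ell$; all but $C(k+1)$ blocks are free. It is \emph{bad} if a $p^-$-closed path of diameter at least $A\ell/2$ starts in it and stays within distance $A\ell$ of it. By (P3), a block is bad with probability at most some $\eta$, which tends to $0$ as $A\to\infty$. These events have finite range of dependence. For free blocks they are independent of the labels in the annuli.

Each $v\in V$ lies on a circuit around $x$ whose sites are $p^-$-closed or in $V$. Every free block met by one of these circuits is bad. To the blocks that they meet, add those on a horizontal segment from $x$ to its last intersection with one of the circuits. This multiplies the number of blocks by at most a constant, since that circuit surrounds $x$.

We obtain a connected set of $M$ blocks covering $V\cup\{x\}$, of which at least $M/C-C(k+1)$ are free and bad, with $C$ independent of $A$. Moreover $\Lambda\le CA\ell(M+k)$.

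There are at most $C^M$ choices for such a set together with its subset of free bad blocks. For $\eta$ small enough, a union bound shows that one exists with probability at most $C_\eta^{k+1}e^{-M}$. Summing over $M\ge\Lambda/(CA\ell)-k$ proves the claim.

\paragraph{Step 3: summation.}
Put $\psi(y)=\pi_4(|y|\wedge\ell)e^{-c|y|/\ell}$. By (P1),
\[
\sum_y\psi(y)\lesssim\ell^2\pi_4(\ell)\lesssim1/\eps,\qquad\sum_{|y|\le\ell}\pi_1(|y|\wedge r)\lesssim\ell^2\pi_1(r\wedge\ell).
\]
Assign the factors $\pi_4(\ell)$ of Step 1 to the long edges of Step 2. The probability to be summed is then at most $C^{k+1}\vt$ times one of the following weights:
\begin{itemize}
\item $\pi_1(r\wedge\ell)\prod_e\psi(e)$, the product being over a tree on $V\cup\{x\}$;
\item a product over a tree on $S$, in which one edge, of length at most $\ell$, carries $\pi_1(|e|\wedge r)$ and the other $k$ edges carry $\psi(e)$.
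\end{itemize}
Label the points of $V$, fix the tree, and sum over the positions of $V$ and of $x\in D$, starting from the leaves. In both cases the sum is at most $C^{k+1}\eps^{-k}\ell^2\pi_1(r\wedge\ell)$. By Cayley's formula, there are at most $2(k+1)(k+2)^k$ choices of the tree and its marked edge. Dividing by the $k!$ labellings proves the lemma.
\end{proof}

We can now prove the proposition. Condition on $\cC_q$, and change the parameter from $p$ to $z$ at the sites of a finite set $\Gamma$ disjoint from $\bC_q\cup\{x\}$. By multilinearity, the mean of $g$ becomes
\[
\sum_{V\subset\Gamma}(z-p)^{|V|}\,\E[\nabla_Vg\mid\cC_q],
\]
where $\nabla_V$ is the iterated difference in the states of the sites of $V$. We have $|\nabla_Vg|\le2^{|V|}$, and $\nabla_Vg=0$ unless $V$ is pivotal.

Let $\Gamma$ increase to all available sites. For real $z$ in the window, the mean converges to its value at parameter $z$, because (P3) approximates $g$ uniformly by local events. By Lemma \ref{count}, the series converges absolutely for complex $|z-p|\le c\eps$.

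On this disc we therefore have a holomorphic extension of $\theta$ with $|\theta(z)|\lesssim\vt$, which is the first assertion. Recall that $J_z(\bC_q,x)$ is $\theta(z)$ minus the probability of a connection avoiding $\bC_q$. So $H_{r,D}$ also extends to the disc, and by \eqref{rad} and \eqref{potter},
\[
|H_{r,D}(z)|\lesssim\ell^2\vt\,\pi_1(r\wedge\ell)\lesssim\ell^2\vt^2\big(1\vee(\ell/r)^{1/9}\big).
\]

This bound is not summable, but on the real diameter of the disc we have \eqref{H}. By the two-constants theorem, a holomorphic function bounded by $M$ on a disc, and by $M'\le M$ on a diameter, is bounded by $\sqrt{MM'}$ on the concentric disc ten times smaller. On that smaller disc,
\[
|H_{r,D}(z)|\lesssim\ell^2\vt^2\,\big(1\wedge(r/\ell)^{4/9}\big)\,e^{-c(r+d(D))/\ell}.
\]
The sum over dyadic $r$ and tiles $D$ converges uniformly and is $O(\ell^2\vt^2)$. It is the required extension of $K(\cdot,q)$.\qed

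\end{document}
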